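\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cT{{\mathcal T}}
\newcommand{\LT}[2]{\mathrm{dim}^{#2}_{\mathrm{LT}}(#1)}
\newcommand{\WLT}[2]{\mathrm{dim}^{#2}_{\mathrm{WLT}}(#1)}
\newcommand{\SLT}[2]{\mathrm{dim}^{#2}_{\mathrm{SLT}}(#1)}

\begin{document}

\title{Equivariant Dimension of the Toeplitz Algebra\\ via the Fredholm Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chirvasitu, Passer and Tobolski proved that the gauge action of $\bZ/k$ on the Toeplitz algebra has infinite strong local-triviality dimension for every $k\ge 2$. We give a short proof which uses only the exterior algebra and the invariance of the Fredholm index under compact perturbations. We also include direct proofs of their dimension formulas for finite acyclic graphs and for cycles.
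\end{abstract}

\noindent{\em Key words:} local-triviality dimension, Toeplitz algebra, Fredholm index, Koszul complex

\vspace{.3cm}

\noindent MSC 2020: 46L55; 46L85; 47A53; 47A13

\section{Introduction}

A principal $G$-bundle over a compact space is trivial over each of $n+1$ open sets covering the base exactly when its total space maps equivariantly to the join $E_nG$ of $n+1$ copies of $G$. Gardella, Hajac, Tobolski and Wu carried this criterion over to $C^*$-algebras, with noncommutative Borsuk--Ulam theorems in view. They obtained three dimensions, the largest of which is the following.

\begin{definition}\cite[Definition 3.20]{ghtw}
For an action of a compact group $G$ on a unital $C^*$-algebra $A$, the {\it strong local-triviality dimension} $\SLT{A}{G}$ is the infimum of those $n\ge0$ which admit an equivariant unital $*$-homomorphism $C(E_nG)\to A$, with $\inf\varnothing=\infty$.
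\end{definition}

Chirvasitu, Passer and Tobolski \cite{cpt} studied these dimensions for gauge actions on graph $C^*$-algebras. Our subject is the most substantial theorem of that paper, \cite[Theorem 5.9]{cpt}: the Toeplitz algebra $\cT$ satisfies
\[
\SLT{\cT}{\bZ/k}=\infty\qquad\text{for all }k\ge2 .
\]
Their proof shows that every equivariant map $\bS^1\to\bS^{2n+1}$ is nonzero on equivariant $K$-homology. It relies on equivariant Brown--Douglas--Fillmore theory, the universal coefficient theorem, the $K$-theory of lens spaces, the Atiyah--Hirzebruch spectral sequence and cellular approximation.

The proof below needs no $K$-theory, extension theory or algebraic topology, and it treats all $n$ and $k$ at once. An equivariant map $C(E_n(\bZ/k))\to\cT$ gives an explicit unitary matrix over $\cT$. This matrix commutes with the shift modulo compact operators. Comparing the dimensions of two cokernels then yields the false identity $(1-e^{2\pi i/k})^{n+1}=0$.

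The ingredients have a history. The unitary is the Dirac operator of the Koszul complex of a commuting tuple \cite{taylor,curto,arveson}. The same complex produces the factor $(1-\rho)^{n+1}$ in Atiyah's computation of the $K$-theory of lens spaces \cite[\S 2.7]{atiyah}, which is one of the inputs to \cite{cpt}. Passer \cite{passer} used the homogeneity of such unitary matrices to prove Borsuk--Ulam theorems for deformed spheres. The closest relative of our argument is the obstruction of Hirshberg and Phillips to finite Rokhlin dimension with commuting towers \cite[\S4]{hp1}, \cite[\S2]{hp2}. It rests on the fact, due to Atiyah and Segal \cite{as}, that a power of the augmentation ideal annihilates $K_G^*(E_nG)$. Our contribution is to observe that an obstruction of this kind applies to $\cT$, and that it can be read off from the shift without introducing or computing any $K$-group.

Section~\ref{se.prelim} fixes notation, and Section~\ref{se.toeplitz} contains the whole proof. Section~\ref{se.finite}, which is independent of it, derives the two characterizations highlighted in the abstract of \cite{cpt}, for finite acyclic graphs and for cycles. No result of \cite{cpt} is assumed.

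\section{Gauge actions and local-triviality dimensions}\label{se.prelim}

Fix $k\ge2$, put $\omega=e^{2\pi i/k}$, and identify $G=\bZ/k$ with the group of $k$th roots of unity. Given an action $\alpha$ of $G$, an element $a$ has {\it degree one} if $\alpha_\omega(a)=\omega a$. We realize the join as
\[
E_nG=\Big\{(t_0g_0,\ldots,t_ng_n)\in\bC^{n+1}\ :\ g_i\in G,\ t_i\ge0,\ \sum_i t_i=1\Big\},
\]
with $(\alpha_gf)(x)=f(xg)$. The continuous functions $z_i=\sqrt{t_i}\,g_i$ have degree one and satisfy $\sum_i|z_i|^2=1$. Hence if $\SLT{A}{G}=n<\infty$, their images are degree one elements $a_0,\ldots,a_n\in A$ with
\begin{equation}\label{eq.sphere}
a_ia_l=a_la_i,\qquad a_ia_l^*=a_l^*a_i\quad(0\le i,l\le n),\qquad \sum_{i=0}^n a_ia_i^*=1 .
\end{equation}

Let $E$ be a finite directed graph with source and range maps $s$ and $r$. The algebra $C^*(E)$ is universal for mutually orthogonal projections $P_v$, one per vertex, and partial isometries $S_e$, one per edge, such that $S_e^*S_e=P_{r(e)}$ and $P_v=\sum_{s(e)=v}S_eS_e^*$ whenever $v$ is not a sink. The {\it gauge action} of $\bS^1$ is given by $\alpha_\lambda(P_v)=P_v$ and $\alpha_\lambda(S_e)=\lambda S_e$, and $G$ acts by restriction.

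The Toeplitz algebra $\cT$ comes from the graph with one loop $e$ and one edge $f$ from the base of the loop to a sink. It is generated by the non-unitary isometry $V=S_e+S_f$, and $\alpha_\lambda(V)=\lambda V$. As usual \cite{coburn}, we take $V$ to be the shift $V\xi_m=\xi_{m+1}$ on the Hilbert space $H=\ell^2(\bN)$ with orthonormal basis $\xi_0,\xi_1,\ldots$.

\section{The Toeplitz algebra}\label{se.toeplitz}

We quote one standard fact \cite[\S XI.3]{conway}: two Fredholm operators between the same Hilbert spaces have equal index if their difference is compact. In particular, if two isometries with finite-dimensional cokernels differ by a compact operator, then those cokernels have the same dimension.

The automorphism $\alpha_\omega$ is conjugation by the unitary $U\xi_m=\omega^m\xi_m$, whose eigenspaces are
\[
H_j=\overline{\operatorname{span}}\{\xi_m: m\equiv j \bmod k\}.
\]
The subscript $j$ is always read modulo $k$. We record three properties.
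\begin{itemize}
\item[(a)] If $a\in\cT$ has degree one, then $Ua=\omega aU$, so $aH_j\subseteq H_{j+1}$ and $a^*H_j\subseteq H_{j-1}$.
\item[(b)] The isometry $V:H_{j-1}\to H_j$ has cokernel $\bC\xi_0$ if $j\equiv0$, and is onto otherwise.
\item[(c)] The commutator $[a,V]$ is compact for every $a\in\cT$. Indeed, the operators with this property form a closed algebra, which contains $V$ and $V^*$.
\end{itemize}

Informally, a degree one unitary in $\cT$ would intertwine the $k$ isometries in (b) modulo compact operators, although their indices are not all equal. A tuple satisfying \eqref{eq.sphere} provides a substitute for such a unitary.

Let $\Lambda=\bigoplus_{r=0}^{n+1}\Lambda^r$ be the exterior algebra of $\bC^{n+1}$ with its usual inner product, so that $\dim\Lambda^r=\binom{n+1}{r}$. Let $c_0,\ldots,c_n$ be the operators of exterior multiplication by the standard basis vectors. They map $\Lambda^r$ into $\Lambda^{r+1}$ and satisfy
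\[
c_ic_l+c_lc_i=0,\qquad c_ic_l^*+c_l^*c_i=\delta_{il}.
\]

\begin{lemma}\label{le.unitary}
Let $a_0,\ldots,a_n\in B(H)$ satisfy \eqref{eq.sphere}, and put $d=\sum_i a_i\otimes c_i$. Then $D=d+d^*$ is a self-adjoint unitary on $H\otimes\Lambda$.
\end{lemma}
\begin{proof}
The $a_i$ commute and the $c_i$ anticommute, so $d^2=0$. Therefore
\[
D^2=dd^*+d^*d=\sum_{i,l}a_ia_l^*\otimes(c_ic_l^*+c_l^*c_i)=\sum_i a_ia_i^*\otimes1=1. \qedhere
\]
\end{proof}

\begin{theorem}\label{th.main}
For every $k\ge2$, the gauge action satisfies $\SLT{\cT}{\bZ/k}=\infty$.
\end{theorem}
\begin{proof}
Otherwise there are degree one elements $a_0,\ldots,a_n\in\cT$ satisfying \eqref{eq.sphere}. Form $D$ as in Lemma~\ref{le.unitary}, and for each residue $j$ set
\[
L_j^+=\bigoplus_{r\text{ even}}H_{j+r}\otimes\Lambda^r,\qquad
L_j^-=\bigoplus_{r\text{ odd}}H_{j+r}\otimes\Lambda^r .
\]
By (a), $D$ maps each of these two spaces into the other. Since $D$ is a self-adjoint unitary, it restricts to a unitary $D_j:L_j^+\to L_j^-$.

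The operator $V\otimes1$ restricts to isometries $V_j^\pm:L_{j-1}^\pm\to L_j^\pm$. By (b), the cokernel of $V_j^+$ is the sum of the spaces $\xi_0\otimes\Lambda^r$ over even $r\equiv-j \bmod k$. The cokernel of $V_j^-$ is the corresponding sum over odd $r$.

The difference $D_jV_j^+-V_j^-D_{j-1}$ is a restriction of $[D,V\otimes1]$, which is compact by (c). As $D_j$ and $D_{j-1}$ are unitary, $V_j^+$ and $V_j^-$ have the same index. In other words,
\[
\sum_{r\equiv-j \bmod k}(-1)^r\binom{n+1}{r}=0\qquad\text{for every }j .
\]
Multiplying by $\omega^{-j}$ and summing over the $k$ residues gives
\[
0=\sum_{r=0}^{n+1}\binom{n+1}{r}(-\omega)^r=(1-\omega)^{n+1},
\]
which is impossible because $\omega\neq1$.
\end{proof}

\begin{remark}
The algebra $\cT$ entered only through (a) and (c). The conclusion therefore holds for the action by conjugation with $U$ on the whole $C^*$-algebra $\{a\in B(H):[a,V]\text{ is compact}\}$, and on each of its invariant unital $C^*$-subalgebras.
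\end{remark}

\section{Finite acyclic graphs and cycles}\label{se.finite}

The results of this section involve the other two dimensions of \cite[Definition 3.1]{ghtw}. Call an equivariant $*$-homomorphism $\rho:C_0((0,1])\otimes C(G)\to A$ a {\it cone map}, and call $\rho(t\otimes1)$ its {\it weight}, where $t$ is the identity function on $(0,1]$. Then $\LT{A}{G}$ is the infimum of those $n$ for which there are $n+1$ cone maps whose weights sum to $1$. Asking only for an invertible sum defines $\WLT{A}{G}$. The cone maps $f\otimes\varphi\mapsto f(t_i)\varphi(g_i)$ into $C(E_nG)$ show that
\[
\WLT{A}{G}\le\LT{A}{G}\le\SLT{A}{G}.
\]

Let $\gamma\in C(G)$ be the inclusion $G\subset\bC$. We use two observations.
\begin{itemize}
\item[(i)] If $\rho$ is a cone map of weight $h$, then $a=\rho(\sqrt t\otimes\gamma)$ has degree one, $a^*a=aa^*=h$, and $a^k=h^{k/2}$.
\item[(ii)] If $w$ has degree one and $w^*w=ww^*=w^k=p$ is a projection, then $\gamma\mapsto w$ defines an equivariant unital $*$-homomorphism $C(G)\to pAp$. Composing with evaluation at $t=1$ gives a cone map of weight $p$. If $p=1$, then $\SLT{A}{G}=0$.
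\end{itemize}

\subsection{Acyclic graphs}

Let $E$ be finite and acyclic. For a sink $v$, let $H^v$ have an orthonormal basis $(\xi_\mu)$ indexed by the paths ending at $v$, including the path of length zero. By \cite[Corollary 2.3]{kpr}, $C^*(E)\cong\bigoplus_vB(H^v)$, where $S_e\xi_\mu=\xi_{e\mu}$ if $e\mu$ is a path and $S_e\xi_\mu=0$ otherwise. Write $H^v_j$ for the span of the $\xi_\mu$ whose length is $j$ modulo $k$. An element has degree one exactly when it maps each $H_j^v$ into $H_{j+1}^v$. Put
\[
N_j^v=\dim H_j^v,\qquad q=\max_{\text{sinks }v}\left\lceil\frac{\max_jN_j^v}{\min_jN_j^v}\right\rceil,
\]
with $q=\infty$ if some denominator is zero. Thus $q$ is finite exactly when every sink receives a path of length $k-1$.

The next statement combines \cite[Theorems 4.1 and 4.4]{cpt}. The count of ranks and traces is theirs; we only apply it directly to the definitions, without first out-splitting the graph.

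\begin{theorem}\label{th.acyclic}
For a finite acyclic graph $E$, we have $\WLT{C^*(E)}{\bZ/k}=q-1$. The other two dimensions are $0$ if $q=1$, and $\infty$ otherwise.
\end{theorem}
\begin{proof}
Let $h$ be the weight of a cone map. Take $a$ as in (i), and let $b:H_j^v\to H_{j+1}^v$ be its restriction. Then $h$ acts as $b^*b$ on $H_j^v$ and as $bb^*$ on $H_{j+1}^v$, so the rank and trace of $h$ on $H_j^v$ do not depend on $j$. If $n+1$ weights have an invertible sum, comparing ranks gives $\max_jN_j^v\le(n+1)\min_jN_j^v$ for every $v$, so $q\le n+1$. If the sum is $1$, comparing traces shows that $N_j^v$ does not depend on $j$, so $q=1$.

Conversely, suppose $q<\infty$. Cover the basis of each $H_j^v$ by $q$ ordered subsets $B_{j,1}^v,\ldots,B_{j,q}^v$, each of size $\min_lN_l^v$. Let $w_i$ map $B_{j,i}^v$ onto $B_{j+1,i}^v$ in order, for all $j$ and $v$, and annihilate the remaining basis vectors. Each $w_i$ satisfies (ii), and the resulting projections have $p_1+\cdots+p_q\ge1$. So the weak dimension is at most $q-1$. If $q=1$, then $p_1=1$ and the strong dimension is $0$.
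\end{proof}

\subsection{Cycles}

The following is \cite[Corollary 5.12]{cpt}.

\begin{proposition}
Let $E$ be a cycle of length $m$. The three dimensions of the gauge $\bZ/k$-action on $C^*(E)$ all equal $0$ if $k$ divides $m$, and all equal $1$ otherwise.
\end{proposition}
\begin{proof}
The space $E_1G$ is path connected, and the translates of a path from a point $x$ to $x\omega$ join up to give an equivariant map $\bS^1\to E_1G$. Functional calculus in the degree one unitary $\sum_eS_e$ therefore gives equivariant unital maps $C(E_1G)\to C(\bS^1)\to C^*(E)$. So all three dimensions are at most $1$.

Deleting one edge from $E$ leaves a path $F$ with $m$ vertices, and universality gives an equivariant unital map $C^*(F)\to C^*(E)$. If $k$ divides $m$, then $F$ has $q=1$, so all three dimensions vanish by Theorem~\ref{th.acyclic}.

Finally, suppose that the weak dimension is $0$. By (i), there is an invertible degree one element $a$ with $a^k\ge0$. Let $\pi:C^*(E)\to M_m$ be the unital representation sending $S_e$ to the matrix unit in position $(s(e),r(e))$, and put $\delta(\lambda)=\det\pi(\alpha_\lambda(a))$ for $\lambda\in\bS^1$. Then $\delta^k>0$, so $\delta/|\delta|$ is a continuous map $\bS^1\to G$ and is therefore constant. Since $\delta(\omega)=\omega^m\delta(1)$, it follows that $k$ divides $m$.
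\end{proof}

\end{document}
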